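\documentclass[twoside]{article}

\usepackage{amsmath,theorem,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Proof}{\noindent\textsc{Proof:}\quad}
\newcommand{\Endproof}{\hfill$\square$\bigskip\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
{\theorembodyfont{\normalfont}\newtheorem{Rem}[Theorem]{Remark}}

\title{The heat equation in an alcove and the orbital character formula
for twisted affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

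\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Wendt's orbital character formula for twisted affine
Lie algebras. It rests on a conservation law for the heat equation in an
alcove, and it uses neither characters of compact groups nor Poisson summation.
\end{abstract}

\section{Introduction}

Frenkel \cite{Frenkel} showed that the character of an integrable highest
weight module of an untwisted affine Lie algebra is given by an integral over a
coadjoint orbit, the measure being a conditional Wiener measure on a compact
Lie group $G$. Wendt \cite[Theorem 4.9]{Wendt} extended this formula to the
twisted algebras. In his version $G$ is replaced by the component $G\tau$ of
$G\rtimes\langle\tau\rangle$, where $\tau$ is a diagram automorphism.

Both proofs compare two series. Poisson summation turns the Kac--Weyl numerator
into a sum over dominant weights. The heat kernel of $G$ is expanded in
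characters and averaged over a conjugacy class by Schur orthogonality. A Weyl
character formula then matches the two sums term by term. For $G\tau$ this
formula is itself a substantial step: Wendt derives it from the conjugacy
theorem for Cartan subgroups, the Jacobian and the degree of the conjugation
map, an integral formula, and the Peter--Weyl theorem. Among later treatments,
Defosseux \cite{Defosseux} follows the same route in the untwisted case, and
Zerouali \cite{Zerouali} gives a more direct account of twisted conjugacy
classes and their characters. Choi and Takhtajan \cite{CT} obtain the untwisted
heat kernel identity by supersymmetric localization of physicists' path
integrals; see also \cite{Lu}.

Our purpose is to prove Wendt's formula without any of these steps. Up to an
elementary factor, the Kac--Weyl numerator is the heat kernel of an alcove with
zero boundary values. The averaged heat kernel of $G\tau$, multiplied by a
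product of sines, solves the same boundary problem. So only its initial value
has to be found, and this takes no asymptotic expansion. By Green's formula the
total mass does not depend on time. It can be read off at $t=\infty$, where the
heat kernel of $G$ equals $1$, and at $t=0$ all of it sits at one point.

The idea of evaluating an orbital integral by heat flow goes back to Itzykson
and Zuber \cite{IZ}. McSwiggen \cite{McSwiggen} carried it out for adjoint
orbits in compact Lie algebras, finding the initial value by steepest descent
on the orbit. What we add is the argument just described, and the observation
that it makes the harmonic analysis on $G\tau$ unnecessary. We have not found
this proof in the literature.

\S\ref{component} recalls the root data and proves the two facts about $G\tau$
that we need. One says that an interior point of the alcove is conjugate to no
other point of the alcove. The other is the formula for the radial part of the
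Laplacian, which we get from a second order Taylor expansion. In
\S\ref{applications}, which is not used afterwards, we point out that Wendt's
integral and character formulas for $G\tau$ follow from it in a few lines.

\S\ref{orbital} contains the heat equation argument, the passage to Wiener
integrals, and the character formula, Theorem \ref{main}. Besides the standard
structure theory of compact groups and affine root systems, we quote only the
classical Weyl denominator formula, the Kac--Weyl formula, general properties
of heat kernels and Brownian motion, and the Cameron--Martin theorem. No result
of \cite{Frenkel} or \cite{Wendt} is used.

\section{Conjugation and the Laplacian on $G\tau$}\label{component}

\subsection{Roots and the alcove}\label{roots}

Let $G$ be a compact, connected, simply connected simple Lie group with Lie
algebra $\g$. We write $\langle\cdot,\cdot\rangle$ for the negative of the
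Killing form, extended bilinearly to $\g_\C$, and we put $e(x)=e^{2\pi ix}$.
Let $T$ be a maximal torus with Lie algebra $\ft$. The roots $\alpha\in R$ are
normalized so that $\Ad(e^h)$ acts on the root space by $e(\alpha(h))$. As $G$
is simply connected, the kernel of $\exp:\ft\to T$ is the coroot lattice
$Q^\vee$.

Let $\tau$ be a diagram automorphism of order $r\in\{1,2,3\}$, acting on $G$ by
permuting a set of Chevalley generators. Put $\fs=\ft^\tau$ and $l=\dim\fs$. We
identify $\fs^*$ with $\fs$, write $\pr:\ft\to\fs$ for the orthogonal
projection, and set $\bar\alpha=\alpha|_\fs$.

The following root data are standard; see \cite[\S\S7.9, 8.3]{Kac} and
\cite[\S2.3]{Zerouali}. The space $\fs$ is a Cartan subalgebra of $\g^\tau$,
and its positive chamber is its intersection with the positive chamber of
$\ft$. The orthogonal complement of $\ft_\C$ in $\g_\C$ has an orthonormal
basis of vectors $X_{\gamma,m}$ with
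$$\Ad(e^h\tau)X_{\gamma,m}=e(\gamma(h)+m)\,X_{\gamma,m}\qquad(h\in\fs).$$
Here $m$ is taken modulo $\Z$, and each $\tau$-orbit of roots $\alpha$
contributes the pairs $(\gamma,m)$ in one row of the table.
$$
\begin{array}{l|l|c}
\text{orbit of }\alpha & (\gamma,m) & \beta\\ \hline
\tau\alpha=\alpha & (\bar\alpha,0) & \bar\alpha\\
\tau\alpha\perp\alpha & (\bar\alpha,j/r),\quad 0\le j<r & r\bar\alpha\\
\alpha+\tau\alpha\in R &
(\bar\alpha,0),\ (\bar\alpha,\frac12),\ (2\bar\alpha,\frac12) & 4\bar\alpha
\end{array}
$$
The last row occurs only for type $\mathrm A_{2n}$ with $r=2$. It then accounts
for the fixed roots $\alpha+\tau\alpha$ as well, and the first row is absent.
The linear forms $\beta$ in the last column are distinct and make up a reduced
irreducible root system $R^1$. Its Weyl group $W^\circ$ is that of $\g^\tau$.

Let $M$ be the coroot lattice of $R^1$ and $\vol(M)$ its covolume in $\fs$. The
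reflections in the walls $\beta(h)=n$ $(\beta\in R^1,\ n\in\Z)$ generate the
group $\tilde W=W^\circ\ltimes M$. We write $\epsilon(w)$ for the determinant
of the linear part of $w$. The closure $\bar A$ of the alcove
$$A=\{h\in\fs\mid 0<\beta(h)<1\text{ for all }\beta\in R^1_+\}$$
is a simplex, and it meets every $\tilde W$-orbit exactly once.

We read off two things from the table. First, in each row
\begin{equation}\label{sines}
\prod_{(\gamma,m)}\sin\pi(\gamma(h)+m)=C_0\sin\pi\beta(h)
\end{equation}
with a constant $C_0\ne0$. In particular the hyperplanes on which some
$\gamma(h)+m$ is an integer are exactly the walls. Second, for a simple root
$\alpha$ the vector $\pr(\alpha^\vee)$ is the average of the $\tau$-orbit of
$\alpha^\vee$. It is a multiple of $\bar\alpha$, and $\alpha$ takes the values
$2$, $2/r$, $1/2$ on it in the three rows. Hence $\pr(\alpha^\vee)=\beta^\vee$,
and so
\begin{equation}\label{lattice}
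\pr(Q^\vee)\subset M .
\end{equation}

Finally, let $\rho^\tau$ be half the sum of $R^1_+$, and set
$$J(h)=\prod_{\beta\in R^1_+}2\sin\pi\beta(h),\qquad
\delta^\tau=i^{|R^1_+|}J,\qquad c=2\pi^2|\rho^\tau|^2 .$$
The function $J$ is positive on $A$ and vanishes on $\partial A$, and
$\delta^\tau(h)\delta^\tau(-k)=J(h)J(k)$. The Weyl denominator formula for
$R^1$ reads $\delta^\tau=\sum_{w\in W^\circ}\epsilon(w)e(w\rho^\tau)$. It gives
\begin{equation}\label{J}
\Delta_\fs J=-2cJ,\qquad \int_AJ^2\,dh=\vol(M).
\end{equation}
For the second identity, note that the $\tilde W$-invariant function $J^2$ has
mean value $|W^\circ|$ on $\fs/M$, and that $\fs/M$ consists of $|W^\circ|$
alcoves.

\subsection{Conjugacy classes and the radial part of the Laplacian}

The group $G$ acts by conjugation on the component $G\tau$ of
$G\rtimes\langle\tau\rangle$. We carry the bi-invariant metric of $G$ over to
$G\tau$ by right translation, and write $\Delta$ for the Laplacian of either
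space. For a function $F$ on $G\tau$ we put $F^\tau(h)=F(e^h\tau)$, $h\in\fs$.

\begin{Lemma}\label{separation}
Let $h\in\bar A$ and $k\in A$. If $ge^h\tau g^{-1}=e^k\tau$ for some $g\in G$,
then $h=k$.
\end{Lemma}
\Proof
Since $k$ lies on no wall, the fixed space of $\Ad(e^k\tau)$ is $\fs$. The
fixed space of $\Ad(e^h\tau)$ contains $\fs$, so $\Ad(g)\fs=\fs$. Take $v$ in
the open positive chamber of $\fs$. Choose $n\in G^\tau$, acting on $\fs$ as an
element $w\in W^\circ$, such that $\Ad(ng)v$ is dominant. Conjugate dominant
elements of $\ft$ are equal, and $v$ is regular in $\ft$. Therefore $ng=e^X$
with $X\in\ft$, and
$$e^{h+X-\tau X}\tau=e^Xe^h\tau e^{-X}=ne^k\tau n^{-1}=e^{wk}\tau .$$
Thus $h+X-\tau X-wk\in Q^\vee$. Applying $\pr$ and (\ref{lattice}) we get
$h-wk\in M$. So $h$ and $k$ are points of $\bar A$ in the same
$\tilde W$-orbit.
\Endproof

\begin{Prop}\label{radial}
For every smooth $G$-invariant function $F$ on $G\tau$,
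$$J\cdot(\Delta F)^\tau=(\Delta_\fs+2c)(JF^\tau).$$
\end{Prop}
\Proof
By continuity it suffices to consider a point $h$ on no wall. Put $x=e^h\tau$,
$\sigma=\Ad(x)$ and $f(Y)=F(e^Yx)$ for $Y\in\g$. Let $f'$ and $f''$ be the
first two derivatives of $f$ at $0$. Since $Y\mapsto e^Yx$ gives normal
coordinates, $\Delta F(x)$ is the trace of $f''$. The function $F$ is constant
on the curve
$$e^{sX}xe^{-sX}=
\exp\Bigl(s(X-\sigma X)-\tfrac{s^2}{2}[X,\sigma X]+O(s^3)\Bigr)\,x ,$$
and the coefficient of $s^2$ gives
$$f''(X-\sigma X,\,X-\sigma X)=f'([X,\sigma X]).$$
We polarize this identity, extend it to $\g_\C$, and insert $X$ and $\bar X$,
where $\sigma X=e^{i\theta}X$ and $e^{i\theta}\neq1$. The result is
$4\sin^2(\theta/2)\,f''(X,\bar X)=-i\sin\theta\,f'([X,\bar X])$, that is,
$$f''(X,\bar X)=-\tfrac i2\cot(\theta/2)\,f'([X,\bar X]).$$

For the eigenvectors of $\tau$ in $\ft_\C$ orthogonal to $\fs$ the bracket is
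zero. For $X=X_{\gamma,m}$ it commutes with $\fs$ and is fixed by $\tau$, so it
lies in $\fs_\C$. As
$\langle v,[X,\bar X]\rangle=\langle[v,X],\bar X\rangle=2\pi i\gamma(v)$ for
$v\in\fs$, it equals $2\pi i\gamma$. Finally $f(v)=F^\tau(h+v)$ for $v\in\fs$.
Taking the trace of $f''$ and using (\ref{sines}), we find
$$(\Delta F)^\tau
=\Delta_\fs F^\tau+\sum_{(\gamma,m)}\pi\cot\pi(\gamma+m)\,\partial_\gamma F^\tau
=\Delta_\fs F^\tau+\langle\nabla\log J^2,\nabla F^\tau\rangle .$$
After multiplication by $J$ the right side becomes
$\Delta_\fs(JF^\tau)-F^\tau\Delta_\fs J$, and (\ref{J}) completes the proof.
\Endproof

\begin{Rem}
Both statements are known. Lemma \ref{separation} is the uniqueness half of the
classification of twisted conjugacy classes; cf.\ \cite[\S3.3]{Wendt} and
\cite[\S3]{Zerouali}. We shall not need the existence half. Proposition
\ref{radial} is \cite[Proposition 2.10]{Wendt}, where it is deduced from the
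integral formula; see also \cite{FP}. Finding a radial part by differentiating
the invariance condition is a classical device of Harish-Chandra.
\end{Rem}

\subsection{Applications of the radial formula}\label{applications}

This subsection may be skipped. It shows that Theorems 2.5 and 2.6 of
\cite{Wendt} can be recovered from Proposition \ref{radial}. All Haar measures
in this paper have total mass $1$.

\begin{Cor}
If $F$ is an integrable $G$-invariant function on $G\tau$, then
$$\int_GF(g\tau)\,dg=\frac1{\vol(M)}\int_AF^\tau J^2\,dh .$$
\end{Cor}
\Proof
Let $\nu$ be the image of the probability measure $\vol(M)^{-1}J^2\,dg\,dh$ on
$G\times A$ under $(g,h)\mapsto ge^h\tau g^{-1}$. For smooth invariant $F$,
Proposition \ref{radial}, Green's formula and (\ref{J}) give
$$\vol(M)\,\nu(\Delta F)=\int_AJ\,(\Delta_\fs+2c)(JF^\tau)\,dh=0 .$$
By averaging over $G$, this holds for all smooth $F$. Every smooth function on
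$G\tau$ is a constant plus a Laplacian, so $\nu$ is the Haar measure.
\Endproof

\begin{Cor}[Jantzen \cite{Jantzen}]
Let $\lambda$ be a $\tau$-invariant dominant weight of $G$. Extend the
irreducible representation of highest weight $\lambda$ to
$G\rtimes\langle\tau\rangle$ by letting $\tau$ fix the highest weight vector.
Its character $\chi$ satisfies
$$\delta^\tau\chi^\tau=
\sum_{w\in W^\circ}\epsilon(w)\,e\bigl(w(\lambda+\rho^\tau)\bigr).$$
\end{Cor}
\Proof
We use Freudenthal's Casimir argument. The left side is a $W^\circ$-alternating
finite sum of exponentials $e(\mu)$. The term $e(\lambda+\rho^\tau)$ has
coefficient $1$, and each $\lambda+\rho^\tau-\mu$ is a non-negative combination
of positive roots. Since $\chi$ is an eigenfunction of $\Delta$, Proposition
\ref{radial} shows that all the $\mu$ have the same length, so
$\langle\lambda+\rho^\tau-\mu,\lambda+\rho^\tau+\mu\rangle=0$. For dominant
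$\mu$ this forces $\mu=\lambda+\rho^\tau$.
\Endproof

By Clifford theory, every other irreducible character of
$G\rtimes\langle\tau\rangle$ is either such a $\chi$ times a character of
$\langle\tau\rangle$, or is induced from $G$ and vanishes outside $G$.

\section{Orbital integrals}\label{orbital}

\subsection{Affine Lie algebras and the Kac--Weyl numerator}\label{affine}

Let $\mathcal L$ be the Lie algebra of smooth maps $x:\R\to\g_\C$ with
$x(u+1)=\tau x(u)$, and put $(x,y)=-\int_0^1\langle x,y\rangle\,du$. The
affine Lie algebra attached to $(\g,\tau)$ is
$\mathcal L\oplus\C C\oplus\C D$. Here $C$ is central, $[D,x]=x'$, and the
bracket of $x$ and $y$ is their pointwise bracket plus $(x',y)C$. The form
extends to an invariant form with $C$ and $D$ isotropic, orthogonal to
$\mathcal L$, and $(C,D)=1$. We use it to identify the Cartan subalgebra
$\fs_\C\oplus\C C\oplus\C D$ with its dual.

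The real root vectors are the loops $e(mu)X_{\gamma,m}$, where $m$ now runs
through its class modulo $\Z$. The corresponding root is $2\pi i(mC-\gamma)$,
and it is positive when $\gamma+m>0$ on $A$. Modulo $C$, the reflection in this
root acts on $D+\fs$ as the reflection in the wall $\gamma+m=0$. This
identifies the Weyl group of the affine algebra with $\tilde W$.

Let $\Lambda$ be a dominant integral weight, $L(\Lambda)$ the irreducible module
of highest weight $\Lambda$, and $\tilde\rho$ a weight with value $1$ on all
simple coroots. Adding a multiple of $C$ to $\Lambda$ only multiplies the
character by an exponential, so we normalize $(\Lambda,D)=(\tilde\rho,D)=0$ and
write
$$\Lambda+\tilde\rho=aD+H,\qquad H\in\fs_\C .$$
Its product $2\pi i(\gamma(H)+ma)$ with each positive real root is a positive
number. Hence $a\in i\R$, $\operatorname{Im}a<0$, and $H/a\in A$.

For $v=bD+K$ with $\operatorname{Im}b<0$ and $K\in\fs_\C$, the Kac--Weyl
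formula \cite[Theorem 10.4 and \S11.10]{Kac} is the identity of holomorphic
functions
\begin{equation}\label{KacWeyl}
\Pi(v)\,\ch L(\Lambda)(v)=\sum_{w\in\tilde W}\epsilon(w)\,e^{(w(aD+H),v)},
\end{equation}
where $\Pi(v)=e^{(\tilde\rho,v)}\prod_{\alpha>0}
(1-e^{-(\alpha,v)})^{\operatorname{mult}\alpha}$ does not depend on $\Lambda$.

Let $b\in i\R$, and put
\begin{equation}\label{thk}
t=-\frac1{ab}>0,\qquad h=\frac Ha\in A,\qquad k=\frac Kb .
\end{equation}
Suppose that $k\in\fs$. The difference of $w(D+h)$ and $D+k$ is $wh-k$ plus a
multiple of $C$, where $wh$ refers to the affine action on $\fs$. Since the
form is invariant,
$$2\,(w(D+h),D+k)=|wh-k|^2-|h|^2-|k|^2 .$$
Therefore (\ref{KacWeyl}) becomes
\begin{equation}\label{numerator}
\Pi(v)\,\ch L(\Lambda)(v)=(2\pi t)^{l/2}\,e^{(|h|^2+|k|^2)/2t}\,Q_t(h,k),
\end{equation}
with
$$Q_t(h,k)=(2\pi t)^{-l/2}\sum_{w\in\tilde W}\epsilon(w)\,e^{-|wh-k|^2/2t}.$$
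This is the kernel given by the classical method of images. As a function of
$k$ it solves $\partial_tQ=\frac12\Delta_\fs Q$. It vanishes on every wall,
because the reflection in that wall pairs off terms of opposite sign.

\subsection{The heat equation}\label{heat}

Let $p_t$ be the fundamental solution of $\partial_tp=\frac12\Delta p$ on $G$,
centred at $1$ and taken with respect to Haar measure. As on any compact
connected manifold, $p_t$ is smooth and positive, it tends to $1$ uniformly as
$t\to\infty$, and it tends to $0$ uniformly outside each neighbourhood of $1$
as $t\to0$ \cite[Ch.~VI]{Chavel}. It is also central, and $p_s*p_t=p_{s+t}$.
For $h\in\fs$ and $k\in\g$ we define
$$q_t(h,k)=\int_Gp_t\bigl(ge^h\tau g^{-1}\tau^{-1}e^{-k}\bigr)\,dg .$$
The next proposition is the heart of the proof.

\begin{Prop}\label{kernel}
For $h,k\in A$ and $t>0$,
$$\vol(M)\,Q_t(h,k)=e^{-ct}J(h)J(k)\,q_t(h,k).$$
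\end{Prop}
\Proof
Fix $k$. Each map $x\mapsto gxg^{-1}\tau^{-1}e^{-k}$ is an isometry from
$G\tau$ to $G$. Hence $x\mapsto\int_Gp_s(gxg^{-1}\tau^{-1}e^{-k})\,dg$ is an
invariant solution of the heat equation on $G\tau$. By Proposition
\ref{radial}, the function
$$u_s(y)=e^{-cs}J(y)\,q_s(y,k)$$
solves $\partial_su=\frac12\Delta_\fs u$, and it vanishes on $\partial A$. If
$v_s$ is a smooth solution of $\partial_sv=-\frac12\Delta_\fs v$ which also
vanishes on $\partial A$, then Green's formula gives
\begin{equation}\label{conservation}
\frac d{ds}\int_Au_sv_s\,dy
=\frac12\int_A(v_s\Delta_\fs u_s-u_s\Delta_\fs v_s)\,dy=0 .
\end{equation}
We apply this twice.

First take $v_s=e^{cs}J$. Then $\int_AJ^2q_s(\cdot,k)\,dy$ does not depend on
$s$. Letting $s\to\infty$ and using (\ref{J}), we see that it equals $\vol(M)$.
Thus
$$\vol(M)^{-1}J(y)^2q_s(y,k)\,dy$$
is a probability measure on $\bar A$ for every $s$. If $Y\subset\bar A$ is
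compact and $k\notin Y$, then by Lemma \ref{separation} the compact set of all
$ge^y\tau g^{-1}\tau^{-1}e^{-k}$ with $g\in G$, $y\in Y$ does not contain $1$.
So $q_s(\cdot,k)\to0$ uniformly on $Y$ as $s\to0$, and the whole mass
concentrates at $k$. Since $1/J$ is continuous near $k$, it follows that
\begin{equation}\label{initial}
u_s(y)\,dy\ \longrightarrow\ \frac{\vol(M)}{J(k)}\cdot
(\text{unit mass at }k)\qquad(s\to0)
\end{equation}
weakly on $\bar A$.

Now take $v_s(y)=Q_{t-s}(h,y)$ for $0<s<t$. As $s\to0$, we have
$v_s\to Q_t(h,\cdot)$ uniformly on $\bar A$, and (\ref{initial}) shows that
$\int_Au_sv_s$ tends to $\vol(M)Q_t(h,k)/J(k)$. As $s\to t$, the term $w=1$ of
$v_s$ is a Gaussian concentrating at the interior point $h$. The sum of the
other terms tends to $0$ uniformly on $\bar A$, since $wh\notin\bar A$ for
$w\ne1$. So the integral tends to $u_t(h)$. By (\ref{conservation}) the two
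limits are equal.
\Endproof

\subsection{Wiener measures and a path integral}\label{wiener}

Fix $t>0$. Let $(B_s)_{0\le s\le1}$ be Brownian motion in $\g$ such that $B_s$
has covariance $st\cdot\mathrm{Id}$, and let $z$ solve the Stratonovich
equation
$$dz=z\circ dB,\qquad z(0)=1 .$$
By It\^o's construction \cite{McKean}, $z$ is Brownian motion on $G$, with
transition densities $p_{t(s'-s)}(x^{-1}x')$. Its law is the Wiener measure
$\omega^t$ on the space $C_G$ of continuous paths $[0,1]\to G$ starting at $1$.
Moreover $B_s=\int_0^sz^{-1}\circ dz$ is a function of the path up to time $s$,
defined $\omega^t$-almost everywhere.

For $x\in G$, the conditional Wiener measure $\omega^t_x$ is the measure of
mass $p_t(x)$ on the paths ending at $x$ which, on events up to any time $s<1$,
has density $p_{t(1-s)}(z(s)^{-1}x)$ with respect to $\omega^t$. For the
conjugacy class $\cO$ of $e^h\tau$ we put, as in \cite[\S4.4]{Wendt},
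$$\omega^t_\cO=\int_G\omega^t_{ge^h\tau g^{-1}\tau^{-1}}\,dg .$$
This measure has mass $q_t(h,0)$ and is carried by the paths with
$z(1)\tau\in\cO$. For $s<1$, $B_s$ is defined $\omega^t_\cO$-almost everywhere.

\begin{Lemma}\label{path}
As $s\to1$, $B_s$ converges in $L^2(\omega^t_\cO)$ to a limit $B_1$. For all
$k\in\g$,
$$\int_{C_G}e^{\langle k,B_1\rangle/t}\,d\omega^t_\cO=e^{|k|^2/2t}\,q_t(h,k).$$
\end{Lemma}
\Proof
Let $0\le s<s'<1$ and $\kappa=s'-s$. Let $\eta(u)$ be $k$ times the length of
$[0,u]\cap[s,s']$. The Cameron--Martin theorem \cite[Ch.~VIII]{RY} says that
under the measure
$$e^{\langle k,B_{s'}-B_s\rangle/t-\kappa|k|^2/2t}\,d\omega^t$$
the process $B-\eta$ is a Brownian motion with the same covariance as before.
The path $\tilde z=ze^{-\eta}$ satisfies
$d\tilde z=\tilde z\circ\Ad(e^\eta)\,d(B-\eta)$, and $\Ad(e^\eta)$ is
orthogonal. So $\tilde z$ has law $\omega^t$ under this measure. We have
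$z(s')=\tilde z(s')e^{\kappa k}$, and the heat kernel is central. Therefore
\begin{align*}
\int e^{\langle k,B_{s'}-B_s\rangle/t}\,d\omega^t_x
&=e^{\kappa|k|^2/2t}\int_Gp_{ts'}(g)\,p_{t(1-s')}(g^{-1}xe^{-\kappa k})\,dg\\
&=e^{\kappa|k|^2/2t}\,p_t(xe^{-\kappa k}).
\end{align*}
Averaging over the end points gives
\begin{equation}\label{increment}
\int e^{\langle k,B_{s'}-B_s\rangle/t}\,d\omega^t_\cO
=e^{\kappa|k|^2/2t}\,q_t(h,\kappa k).
\end{equation}

As $s,s'\to1$, the right side tends to the total mass. Adding the formulas for
$k$ and $-k$ and using $\xi^2/2\le\cosh\xi-1$, we see that
$\langle k,B_s\rangle$ is Cauchy in $L^2$. Now put $s=0$. Formula
(\ref{increment}) for $2k$ shows that the functions
$e^{\langle k,B_{s'}\rangle/t}$ are bounded in $L^2$, hence uniformly
integrable. So we may let $s'\to1$ in (\ref{increment}).
\Endproof

\begin{Rem}
The shift of the path used here is Frenkel's
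\cite[Proposition 5.2.12]{Frenkel}, in the form given in
\cite[\S3]{Defosseux}. The limit $B_1$ gives a meaning to
$\int_0^1z^{-1}z'\,du$.
\end{Rem}

\subsection{Affine characters and orbital integrals}

We first recall from \cite[\S3.3]{Wendt} why $\omega^t_\cO$ is regarded as a
measure on the orbit of $aD+H$. To a point $a(D+x)$, where $x\in\mathcal L$ has
values in $\g$, attach the solution of $z'=zx$, $z(0)=1$. A loop $g$ in $G$ with
$g(u+1)=\tau(g(u))$ acts, modulo $C$, by $x\mapsto gxg^{-1}-g'g^{-1}$. It
replaces $z$ by $g(0)zg^{-1}$, and so conjugates $z(1)\tau$ by $g(0)$.
Conversely, if $z(1)\tau=g_0e^h\tau g_0^{-1}$, then
$g(u)=z(u)^{-1}g_0e^{uh}$ is such a loop, and it carries $h$ to $x$. Thus,
modulo $C$, the orbit of $aD+H=a(D+h)$ consists of the points
$a(D+z^{-1}z')$ with $z(1)\tau\in\cO$. Admitting all continuous paths with this
end point condition gives the completed orbit on which $\omega^t_\cO$ lives.
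The pairing of such a point with a constant loop $K$ is
$-a\langle K,B_1\rangle=\langle k,B_1\rangle/t$.

\begin{Theorem}[Frenkel, Wendt]\label{main}
Let $\Lambda$ be a dominant integral weight with $\Lambda+\tilde\rho=aD+H$. Let
$b\in i\R$ with $\operatorname{Im}b<0$, and let $K\in\fs_\C$. Put $t=-1/ab$,
$h=H/a$, $k=K/b$, and let $\cO$ be the conjugacy class of $e^h\tau$. Then
\begin{multline*}
\Pi(bD+K)\,\ch L(\Lambda)(bD+K)=\\
\frac{(2\pi t)^{l/2}}{\vol(M)}\,\delta^\tau(h)\,\delta^\tau(-k)\,
e^{|h|^2/2t-2\pi^2t|\rho^\tau|^2}
\int_{C_G}e^{\langle k,B_1\rangle/t}\,d\omega^t_\cO .
\end{multline*}
\end{Theorem}
\Proof
We know from (\ref{thk}) that $t>0$ and $h\in A$. Suppose first that $k\in A$.
By (\ref{numerator}) and Proposition \ref{kernel}, the left side equals
$$\frac{(2\pi t)^{l/2}}{\vol(M)}\,J(h)J(k)\,e^{|h|^2/2t-ct}\cdot
e^{|k|^2/2t}q_t(h,k),$$
and by Lemma \ref{path} this is the right side. Both sides are entire functions
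of $k\in\fs_\C$; for the integral, this holds because $B_1$ has all exponential
moments. They agree on the open subset $A$ of $\fs$, so they agree everywhere.
\Endproof

\begin{Rem}
This is \cite[Theorem 4.9]{Wendt}, and for $r=1$ it is Frenkel's formula. The
conventions compare as follows.

Wendt writes $\mathfrak h^\circ$ for $\fs$ and $p$ for $\Pi$. His
$\vol(\Z R^1)$ stands for $(2\pi)^{-l}\vol(M)$, and his norm of $\rho^\tau$ for
$2\pi|\rho^\tau|$. His paths are the $z\tau$, parametrized by $[0,1/r]$, and
his measure of variance $tr^2$ becomes $\omega^t_\cO$ when this interval is
rescaled to $[0,1]$. We have rescaled the loops in the same way, because this
is what makes $e^{H/a}\tau$ the monodromy of $aD+H$. For loops with
$x(u+1/r)=\tau x(u)$ and $D=d/du$, replace $a$ and $b$ by $ra$ and $rb$.

We have also corrected some misprints in the arXiv version. The norms in the
exponent should be squared, with the signs shown above. The integrand should
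contain $rk$ in place of $k$, in agreement with the choice $Y=rk$ made there
just before Proposition 4.8.
\end{Rem}

\end{document}
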